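\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ga}{\gamma}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Pd}{\widehat{\chi}_{d}}

\title[Chromatic reciprocity by vertex deletion]{Reciprocity for the derivatives of the chromatic polynomial by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Nadeau showed that, up to sign, the derivatives of the chromatic polynomial at non-positive integers count decompositions of a graph into acyclically oriented induced subgraphs. We give a short self-contained proof of their theorem. It is a single induction with two cases, based on the observation that forbidding a color at a vertex and allowing a source at that vertex obey the same recurrence, up to sign. The theorems of Stanley and of Greene and Zaslavsky are not assumed, and come out as special cases.
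\end{abstract}

\maketitle

\section{Introduction}
Consider a finite graph $G$ whose vertices are positive integers, and write $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. A \emph{proper $q$-coloring} of $G$ is a map from its vertices to $[q]$ taking different values at the two ends of each edge. The number of these maps is a polynomial $\chi_G(q)$, the \emph{chromatic polynomial} of $G$.

The subject of this note is the meaning of the derivatives $\chi_G^{(i)}$ at non-positive integers. An orientation is \emph{acyclic} if it contains no directed cycle, and its \emph{sources} are the vertices that no edge enters. Write $G[U]$ for the subgraph induced by a set $U$ of vertices. An \emph{$(i,j)$-decomposition} of $G$ is a tuple of \emph{blocks} $((V_1,\ga_1),\ldots,(V_{i+j},\ga_{i+j}))$ in which
\begin{itemize}
\item every vertex of $G$ lies in exactly one of the (possibly empty) vertex sets $V_k$,
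\item each $\ga_k$ is an acyclic orientation of $G[V_k]$,
\item the first $i$ blocks are \emph{rooted}: for $k\in[i]$, the set $V_k$ is non-empty and $\min(V_k)$ is the only source of $\ga_k$.
\end{itemize}

\begin{thm}[Bernardi and Nadeau {\cite[Theorem 1.1]{BN}}]\label{thm:main}
For every graph $G$ on $[n]$ and all integers $i,j\geq 0$, the number of $(i,j)$-decompositions of $G$ is $(-1)^{n-i}\chi_G^{(i)}(-j)$.
\end{thm}

The case $i=0$ goes back to Stanley~\cite{Stanley}, and the case $j=0$ to Greene and Zaslavsky~\cite{GZ}. As an illustration, take a triangle and $i=j=1$. There are $6$, $3$ and $2$ decompositions with $|V_1|=1$, $2$ and $3$ respectively. The total is $11$, which is the derivative of $q(q-1)(q-2)$ at $-1$.

The proof in~\cite{BN} follows Gessel~\cite{Gessel} and Lass~\cite{Lass} in using generating functions of heaps of pieces~\cite{Viennot}. It needs the inversion lemma for heaps, the logarithmic formula for pyramids, and a bijection that moves the source of an orientation. Related arguments with heaps were given by Deb~\cite{Deb} and Arunkumar~\cite{Arunkumar}. A shorter route is to differentiate the classical convolution identity (see for instance~\cite{SS})
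$$\chi_G(q_1+\cdots+q_m)=\sum_{V_1\uplus\cdots\uplus V_m=[n]}\ \prod_{k=1}^m\chi_{G[V_k]}(q_k).$$
This reduces Theorem~\ref{thm:main} to the cases $(i,j)=(0,1)$ and $(1,0)$. These two theorems must then be proved as well, for instance by the deletion--contraction arguments of Stanley~\cite{Stanley} and of Gebhard and Sagan~\cite{GS}.

Our proof uses no generating function, no convolution identity and no previously known case. We view $\chi_G(q-j)$ as counting $q$-colorings in which $j$ of the colors are forbidden at every vertex, and we lift these prohibitions one at a time. On the side of orientations, the matching step is to prohibit one more source. The only operation performed on the graph is the deletion of a vertex. The closest earlier argument that we know is the induction in~\cite[Section 2]{GS}, which our first case generalizes.

Section~\ref{sec:def} contains the definitions and one lemma, and Section~\ref{sec:proof} contains the induction. In Section~\ref{sec:related}, which the proof does not depend on, we derive an extension from~\cite{BN} and compare our argument with earlier work.

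\section{Restraints: definition and a counting lemma}\label{sec:def}
Loops make both sides of Theorem~\ref{thm:main} vanish and parallel edges affect neither side, so we take $G$ to be simple. We denote its vertex set by $V$, the set of neighbors of $v$ by $N(v)$, and the graph $G[V\setminus\{v\}]$ by $G-v$. The graph with no vertices has one coloring and one orientation, which is acyclic and has no source.

\begin{definition}
A \emph{restraint} on $G$ is a tuple $\bS=(S_1,\ldots,S_j)$ of subsets of $V$, where $j\geq 0$. We attach two kinds of numbers to it.
\begin{itemize}
\item For a positive integer $q\geq j$, let $\chi_q(G,\bS)$ be the number of proper $q$-colorings of $G$ such that, for all $k\in[j]$, no vertex of $S_k$ has color $k$.
\item For $i\geq 0$, let $a_i(G,\bS)$ be the number of $(i,j)$-decompositions of $G$ such that, for all $k\in[j]$, every source of $\ga_{i+k}$ lies in $S_k$.
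\end{itemize}
\end{definition}

Thus $S_k$ says both where color $k$ is forbidden and where the $k$th unrooted block may have sources. Rooted blocks are non-empty, so $a_i(G,\bS)=0$ for $i>|V|$.

\begin{example}
Let $G$ be the single edge $\{1,2\}$ and let $\bS=(\{1\})$. Then $\chi_q(G,\bS)=q^2-2q+1$, while $a_0(G,\bS)=1$ and $a_1(G,\bS)=a_2(G,\bS)=2$.
\end{example}

\begin{lemma}\label{lem:source}
Let $v\in U\subseteq V$ and $S\subseteq V$. Deleting $v$ is a bijection between
\begin{itemize}
\item acyclic orientations of $G[U]$ in which $v$ is a source and all other sources lie in~$S$,
\item acyclic orientations of $G[U\setminus\{v\}]$ in which all sources lie in $S\cup N(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each orientation $\ga'$ of $G[U\setminus\{v\}]$ has exactly one extension $\ga$ to $G[U]$ in which $v$ is a source. No directed cycle passes through a source, so $\ga$ is acyclic if and only if $\ga'$ is. The sources of $\ga$ other than $v$ are the sources of $\ga'$ outside $N(v)$.
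\end{proof}

\section{Forbidden colors and allowed sources: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:restraint}
Let $G$ be a graph with $n$ vertices, and let $\bS=(S_1,\ldots,S_j)$ be a restraint on $G$. For every positive integer $q\geq j$,
\begin{equation}\label{eq:restraint}
\chi_q(G,\bS)=\sum_{i\geq 0}(-1)^{n-i}\,a_i(G,\bS)\,\frac{q^i}{i!}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $|S_1|+\cdots+|S_j|$. For $n=0$ both sides equal $1$. Let $n>0$.

\smallskip
\noindent\emph{Case 1: some $S_k$ contains a vertex $v$.}
Obtain a restraint $\bS'$ on $G$ from $\bS$ by removing $v$ from $S_k$. Obtain a restraint $\bS''$ on $G-v$ from $\bS$ by adding $N(v)$ to $S_k$ and removing $v$ from all the sets.

Among the colorings counted by $\chi_q(G,\bS')$, those in which $v$ does not have color $k$ are counted by $\chi_q(G,\bS)$. In the others, color $k$ is forbidden on $N(v)$, and deleting $v$ identifies them with the colorings counted by $\chi_q(G-v,\bS'')$. Hence
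\begin{equation}\label{eq:rec-col}
\chi_q(G,\bS)=\chi_q(G,\bS')-\chi_q(G-v,\bS'').
\end{equation}
Among the decompositions counted by $a_i(G,\bS)$, those in which $v$ is not a source of $\ga_{i+k}$ (including those with $v\notin V_{i+k}$) are counted by $a_i(G,\bS')$. By Lemma~\ref{lem:source} with $S=S_k$, deleting $v$ identifies the others with the decompositions counted by $a_i(G-v,\bS'')$. Hence
\begin{equation}\label{eq:rec-or}
a_i(G,\bS)=a_i(G,\bS')+a_i(G-v,\bS'').
\end{equation}
As $G-v$ has $n-1$ vertices, \eqref{eq:rec-col} and~\eqref{eq:rec-or} say that the two sides of~\eqref{eq:restraint} satisfy the same recurrence, and the induction hypothesis applies.

\smallskip
\noindent\emph{Case 2: all the sets $S_k$ are empty} (this includes $j=0$).
Let $u=\min(V)$, and let $\bS^*$ be the restraint on $G-u$ consisting of the single set $N(u)$.

No color is forbidden, so by symmetry we may give $u$ the color $1$ and multiply by $q$:
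$$\chi_q(G,\bS)=q\,\chi_q(G-u,\bS^*).$$
An acyclic orientation of a non-empty graph has a source, so in a decomposition counted by $a_i(G,\bS)$ the last $j$ blocks are empty. Discard them. Now $u$ lies in one of the $i$ rooted blocks, so $a_0(G,\bS)=0$. Since $u=\min(V)$, the condition on that block is that $u$ be its only source. Record the position of the block, delete $u$ from it, and move it to the end. By Lemma~\ref{lem:source} with $S=\emptyset$, this bijection gives
$$a_i(G,\bS)=i\,a_{i-1}(G-u,\bS^*)\qquad (i\geq 1).$$
Thus each side of~\eqref{eq:restraint} for $(G,\bS)$ is $q$ times the same side for $(G-u,\bS^*)$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S_1=\cdots=S_j=V$. Then $a_i(G,\bS)$ counts all $(i,j)$-decompositions of $G$, and $\chi_q(G,\bS)=\chi_G(q-j)$ for every integer $q>j$. So the right-hand side of~\eqref{eq:restraint} is the polynomial $\chi_G(q-j)$. Differentiate $i$ times and set $q=0$.
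\end{proof}

\section{An extension, and relation to earlier work}\label{sec:related}

\subsection{Graphs containing a clique}
Another choice of restraint gives the following generalization of Theorem~\ref{thm:main}. Its cases $i=0$, $d\in\{1,2\}$ are due to Gessel~\cite{Gessel}.

\begin{thm}[Bernardi and Nadeau {\cite[Theorem 4.5]{BN}}]\label{thm:clique}
Suppose that $[d]$ is a clique in a graph $G$ on $[n]$, and put
$$\Pd(q)=\frac{\chi_G(q)}{q(q-1)\cdots(q-d+1)}.$$
Then $\Pd$ is a polynomial, and for all $i,j\geq 0$ the number of $(d+i,j)$-decompositions of $G$ with $k\in V_k$ for all $k\in[d]$ is $(-1)^{n-d-i}\,\Pd^{(i)}(-j)$.
\end{thm}

\begin{proof}
Let $W=[n]\setminus[d]$, and consider the restraint
$$\bS=(N(1)\cap W,\ldots,N(d)\cap W,\,W,\ldots,W)$$
on $G[W]$, with $j$ copies of $W$ at the end. For $q>d+j$, the number $\chi_q(G[W],\bS)$ counts the proper $q$-colorings of $G$ that avoid the colors $d+1,\ldots,d+j$ and give each $k\in[d]$ the color $k$. By symmetry between the $q-j$ available colors, it equals $\Pd(q-j)$. Proposition~\ref{prop:restraint} now shows that $\Pd$ is a polynomial and that
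$$(-1)^{n-d-i}\,\Pd^{(i)}(-j)=a_i(G[W],\bS).$$
In the decompositions of the statement, $\min(V_k)=k$ for $k\in[d]$, because the smaller vertices lie in other blocks. Delete $k$ from each of these $d$ blocks, and place them just after the other $i$ rooted blocks. By Lemma~\ref{lem:source} with $S=\emptyset$, this is a bijection onto the decompositions counted by $a_i(G[W],\bS)$.
\end{proof}

\subsection{Relation to results by Gebhard and Sagan and others}
The function $q\mapsto\chi_q(G,\bS)$ is the \emph{restrained chromatic polynomial} of Brown, Erey and Li~\cite{BEL}, who proved that its coefficients alternate in sign. Jochemko and Sanyal~\cite{JS} obtained a reciprocity theorem for the closely related problem of extending a partial coloring. Orientations whose sources lie in a prescribed set appear in the inversion lemma for heaps; see~\cite{Viennot} and~\cite[Lemma 2.5]{BN}.

Given $G$ and $\bS$, add to $G$ a clique on new vertices $c_1<\cdots<c_j$, placed before the old ones, and join each $c_k$ to $S_k$. Theorem~\ref{thm:clique} for this graph, evaluated at $0$, gives back Proposition~\ref{prop:restraint}. The proposition is therefore a reformulation of a known statement. Its advantage is that in this form the statement can be proved by deleting vertices.

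In the enlarged graph, \eqref{eq:rec-col} is deletion--contraction of the edge $c_kv$. For $i=0$ and $j=1$, Case~1 is thus the inductive step of Gebhard and Sagan~\cite[Section 2]{GS}, with all orientations reversed. Their induction has one distinguished vertex, and it stops when that vertex becomes isolated. Here, using $j$ sets accounts for the evaluation at $-j$, and Case~2 restarts the induction from the least remaining vertex. Each restart contributes one factor $q$ and one rooted block, which accounts for all the derivatives at once.

\end{document}
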